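\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\def\Ai{{\rm Ai}} \def\cA{{\cal A}} \def\cD{{\cal D}} \def\cE{{\cal E}}
\def\cI{{\cal I}} \def\cL{{\cal L}} \def\cT{{\cal T}} \def\R{{\bf R}}
\def\one{{\bf 1}} \def\t{\tau} \def\x{\xi} \def\ep{\varepsilon}
\def\al{\alpha} \def\ph{\varphi} \def\pl{\partial} \def\iy{\infty}
\def\tq{\tilde q} \def\inv{^{-1}}
\newcommand{\sect}[2]{\setcounter{equation}{0}%
\renewcommand{\theequation}{#1.\arabic{equation}}%
\medskip\begin{center}{\bf #2}\end{center}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}.}

\hfill Claude. Autonomous unpublished manuscript
\begin{center}{\bf Large Gap Asymptotics for the Airy Process}\end{center}

\begin{abstract}
The joint distribution of the Airy process at $m$ times is the Fredholm determinant of the extended Airy kernel. For $m=1$ its logarithm at level $-s$ is asymptotic to $-s^3/12$. We find the corresponding asymptotics for every $m$ when the levels are of order $s$ and the times of order $\sqrt s$. The coefficient of $s^3$ is obtained by one quadrature from a finite-dimensional convex problem. For two times and equal levels it is an explicit algebraic function. We then treat the probability of staying below an arbitrary barrier. This gives the one-point lower tail large deviation rate of the KPZ fixed point for an arbitrary initial profile.

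The proof rests on the differential equations that Tracy and Widom derived from commutator identities. We show that their unknowns have fixed signs, that they contain a system of heat equations with a monotone coupling, and that these two facts force the solution to approach an algebraic one.
\end{abstract}

\sect{1}{I. Introduction}

The {\it Airy process} $\cA(\t)$ describes the largest eigenvalue of a large Hermitian matrix whose entries diffuse, and also the height of a curved interface in the KPZ class \cite{PS,J}. It is stationary, and for $\t_1<\cdots<\t_m$
\[F(\t,\x):=\Pr\left(\cA(\t_1)\le\x_1,\ldots,\cA(\t_m)\le\x_m\right)=\det\,(I-L\chi).\]
Here $\chi$ is multiplication by ${\rm diag}\,(\chi_{(\x_i,\iy)})$, and $L$ is the {\it extended Airy kernel}. With $\t_{ij}=\t_i-\t_j$ its entries are
\[L_{ij}(x,y)=\begin{cases}\displaystyle\int_0^\iy e^{-z\t_{ij}}\Ai(x+z)\,\Ai(y+z)\,dz&\text{if }i\ge j,\\[2ex]
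\displaystyle-\int_{-\iy}^0 e^{-z\t_{ij}}\Ai(x+z)\,\Ai(y+z)\,dz&\text{if }i<j.\end{cases}\]

When $m=1$ this is the GUE edge distribution $F_2$, and
\begin{equation}\log F_2(-s)\sim-s^3/12\qquad(s\to\iy).\label{one}\end{equation}
This was deduced from Painlev\'e II in \cite{TW1}, and the expansion including its constant term was proved in \cite{DIK,BBD}. Our problem is to find what replaces (\ref{one}) when $m>1$. To bring the top eigenvalue down to $-s$ one has to displace about $s^{3/2}$ eigenvalues, and they take a time of order $\sqrt s$ to return. So the quantity to study is $F(\sqrt s\,\t,\,s\,\x)$.

Differential equations for $F$ were found by Tracy and Widom \cite{TW2} and, for $m=2$, by Adler and van Moerbeke \cite{AvM}. A Riemann--Hilbert problem was given in \cite{BC}. The asymptotics for fixed levels and widely separated times are in \cite{AvM,W}. The upper tail, where a single curve moves, is understood at any number of points \cite{GH,DDV}. For the lower tail, one-point rates are known for the flat initial profile \cite{J,BBD} and for the KPZ equation started from a narrow wedge \cite{CG,Ts,CC}. It was proposed in \cite{QR,LD} that lower tails should be governed by a dispersionless limit of the KP equation.\footnote{Collective large deviations have also been studied on the global scale, for Hermitian Brownian motion in \cite{GZ} and for the exclusion process in \cite{OT}. Recently Quastel and Rodriguez \cite{QRo} showed that the third derivative of $\log F$ under a common shift of the levels is nonnegative. We do not use these results.} As far as we know, the coefficient of $s^3$ has not been determined for any $m>1$.

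To state the answer, take weights $w_i\ge0$ and points $\mu_1<\cdots<\mu_m$, and set
\[\cE(w,\mu)=\sum_i w_i\,(\mu_i-\t_i)^2+\sum_{i\ne j}w_iw_j\,\frac{\t_i-\t_j}{\mu_i-\mu_j},\qquad
\Psi(w)=\Big(\sum_i w_i\Big)^2-\inf_\mu\,\cE(w,\mu).\]
We shall see that $\Psi$ is strictly convex. With $\one=(1,\ldots,1)$ define
\begin{equation}\Lambda(\x)=\max_{w\ge0}\,\big(-\x\cdot w-\Psi(w)\big),\qquad
\cI(\t,\x)=\int_0^\iy\Lambda(\x+t\one)\,dt.\label{rate}\end{equation}

\head{Theorem 1} For all $\t_1<\cdots<\t_m$, locally uniformly for $\x\in\R^m$,
\[\lim_{s\to\iy}s^{-3}\log F(\sqrt s\,\t,\,s\,\x)=-\cI(\t,\x).\]

For $m=1$ we have $\Psi=w^2$ and recover (\ref{one}). For two times and equal levels the theorem gives
\begin{equation}\lim_{s\to\iy}s^{-3}\log\Pr\left(\cA(0)\le-s,\ \cA(t\sqrt s)\le-s\right)
=-\frac{4k^4\,(32k^2-33k+9)}{3\,(8k^2-5k+1)^3},\label{two}\end{equation}
where $k>1$ solves $(k-1)(8k^2-5k+1)=4/t^2$.

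The finitely many conditions may be replaced by a barrier. For $g:\R\to(-\iy,+\iy]$ let $\cI[g]$ be the supremum of $\cI(\t,(g(\t_1),\ldots,g(\t_m)))$ over all finite sets of times at which $g$ is finite.

\head{Theorem 2} If $g$ is lower semicontinuous and $\liminf_{|t|\to\iy}g(t)/|t|>0$, then $\cI[g]<\iy$ and
\[\lim_{s\to\iy}s^{-3}\log\Pr\left(\cA(t\sqrt s)\le s\,g(t)\ \text{ for all }t\right)=-\cI[g].\]

This has a consequence for the KPZ fixed point $H(T,x)$. If the initial profile is $h_0$, then $H(T,0)$ has the law of $\sup_y\,(T^{1/3}\cA(T^{-2/3}y)-y^2/T+h_0(y))$ \cite{MQR}. Let $h:\R\to[-\iy,\iy)$ be upper semicontinuous, with $h(t)\le C(1+|t|)$ and $h\not\equiv-\iy$, and take $h_0(y)=T\,h(y/T)$. Theorem~2 with $s=T^{2/3}$ says that for every real $a$
\begin{equation}\lim_{T\to\iy}T^{-2}\log\Pr\left(H(T,0)\le aT\right)=-\cI[g],\qquad g(t)=a+t^2-h(t).\label{kpz}\end{equation}
In all these statements we obtain the leading term only.

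The idea of \cite{TW2} is that a differential operator which nearly commutes with $L$ can be moved through the resolvent, leaving only terms supported at the end-points. The values of the resolvent at the end-points then satisfy a closed system. For $m=1$ the system is $q''=\x q+2q^3$, and (\ref{one}) expresses the fact that the relevant solution follows the algebraic function $\sqrt{-\x/2}$. Most solutions do not. What singles out this one is that it is positive and exists on the whole line. We show that the same mechanism works for every $m$.

Section II recalls the equations and records a first integral. In Section III we determine the signs of the unknowns by total positivity, in the manner of \cite{KM,EM}. Section IV treats the variational problem, using a device from Whitham theory \cite{Kr}. Theorem~1 is proved in Section V. There the equations take the form of a mean field game. We use the monotonicity identity of Lasry and Lions \cite{LL} to compare the solution with its own translate, as was done for regularity questions in \cite{GM}. Formula (\ref{two}) is derived in Section VI and Theorem~2 in Section VII.

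\sect{2}{II. Equations for the extended Airy kernel}

The Airy process is associated (property (b) of Section VII), so
\begin{equation}1\ge F(\t,\x)\ge\prod_i F_2(\x_i)>0.\label{fkg}\end{equation}
In particular $I-L\chi$ is invertible. Let $A$ be the column vector with all entries $\Ai$, and define
\[R=(I-L\chi)\inv L,\qquad Q=(I-L\chi)\inv A,\qquad\tilde Q=A^t\,(I-\chi L)\inv.\]
The unknowns are the matrix $r$, the column $q$ and the row $\tq$ given by
\[r_{ij}=R_{ij}(\x_i,\x_j),\qquad q_i=Q_i(\x_i),\qquad\tq_i=\tilde Q_i(\x_i).\]
Put $\pl_i=\pl/\pl\x_i$ and $\cD=\sum\pl_i$. In matrix formulas $\t$ and $\x$ stand for diagonal matrices. The equations of \cite[Section IV]{TW2} are\footnote{Our $q$ and $\tq$ consist of the row sums and the column sums, respectively, of the matrices so denoted there.}
\begin{gather}
\cD r=-q\,\tq+[\t,r],\label{e1}\\
\cD^2q=(\x+2\,\tq q)\,q-2\,[\t,r]\,q,\qquad\cD^2\tq=\tq\,(\x+2\,\tq q)-2\,\tq\,[\t,r],\label{e2}
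\end{gather}
and, for $j\ne i$,
\begin{gather}
\pl_jq_i=-r_{ij}\,q_j,\qquad\pl_j\tq_i=-\tq_j\,r_{ji},\label{e3}\\
\pl_i\pl_j\log F=-r_{ij}\,r_{ji},\qquad\pl_i\cD\log F=-q_i\,\tq_i.\label{e4}
\end{gather}

We recall where they come from. Let $D=d/dx$, let $M$ be multiplication by $x$, and write $[D,\chi]=\delta=\sum\delta_j$, where $\delta_j$ is the delta function at $\x_j$ in the $j$th diagonal position. The commutators $[D,L]=-A(x)A(y)^t+[\t,L]$ and $[D^2-M,L]=0$ give
\[R_x+R_y=-Q(x)\,\tilde Q(y)+R\,\delta\,R+[\t,R],\qquad Q''-xQ=R\,\delta\,Q'-R_y\,\delta\,Q.\]
Also $\pl_jR=-R\,\delta_jR$, $\pl_jQ=-R\,\delta_jQ$ and $\pl_j\log F=r_{jj}$. Evaluation at the end-points gives the equations for $r$, $q$ and $F$. Those for $\tq$ follow by transposition, which amounts to reversing time.

We need the behavior at $\x+t\one$ as $t\to+\iy$. For some $c>0$ the entries of $L$ and their derivatives are $O(e^{-c(x+y)})$ when $x$ and $y$ are bounded below. Hence $r,\ q,\ \tq,\ \cD q$ and $\cD\tq$ tend to zero. Moreover
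\[q_i-\Ai(\x_i+t)=O(e^{-ct})\,\max_j\Ai(\x_j+t).\]
The ratios of these Airy functions are $e^{O(\sqrt t)}$, so $q_i>0$ for large $t$.

\head{Lemma 1} For each $i$,
\[\tq_i\,\cD q_i-q_i\,\cD\tq_i=2\sum_j\t_{ij}\,r_{ij}\,r_{ji}.\]

\head{Proof} By (\ref{e2}) and (\ref{e1}), applying $\cD$ to either side gives
\[-2\sum_j\t_{ij}\,(r_{ij}\,q_j\,\tq_i+q_i\,\tq_j\,r_{ji}).\]
Both sides tend to zero as $t\to+\iy$.

\sect{3}{III. Signs of the unknowns}

\head{Lemma 2} For all $\x$ we have $q_i>0$ and $\tq_i>0$, and $\t_{ij}\,r_{ij}>0$ when $i\ne j$.

\head{Proof} We first show that $q_i\ge0$, and that $r_{ij}\le0$ for $i<j$, with the extended Hermite kernel in place of $L$. Let $\ph_k$ be the oscillator functions and let $t_1<\cdots<t_m$. The kernel is $L^{(n)}=UV-E$. Here $U$ is $m\times n$ and $V$ is $n\times m$, with
\[U_{ik}=e^{(k-n)t_i}\,\ph_k,\qquad V_{kj}=e^{-(k-n)t_j}\,\ph_k\qquad(0\le k<n),\]
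and $E$ is strictly upper triangular, with
\[E_{ij}(x,y)=\sum_{k\ge0}e^{(k-n)(t_i-t_j)}\,\ph_k(x)\,\ph_k(y)\qquad(i<j).\]
The role of $A$ is played by the column $\ph$ with all entries $\ph_n$. Write $U_i$ for the rows of $U$ and $V_j$ for the columns of $V$. Then
\[E_{ij}E_{jl}=E_{il},\quad E_{ij}U_j=U_i,\quad E_{ij}\ph_n=\ph_n,\quad V_iE_{ij}=V_j,\]
and, with integration understood, $V_iU_i=I$ and $V_i\,\ph_n=0$.

Let $\bar E,\ \bar U,\ \bar\ph$ be the results of applying $(I+E\chi)\inv$ to $E,\ U,\ \ph$. Put $\bar V=V(I+\chi E)\inv$ and $\Gamma=I-V\chi\,\bar U$. Then $\det\Gamma=\det\,(I-L^{(n)}\chi)$. This is the probability of a gap for the Hermite process, so it is positive. The formula for the inverse of a finite rank perturbation gives
\[R=\bar U\,\Gamma\inv\,\bar V-\bar E,\qquad Q=\bar\ph+\bar U\,\Gamma\inv\,V\chi\,\bar\ph.\]
Set $\bar\chi_i=1-\chi_i$. Expanding products of these factors and using the relations above, we find
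\[\bar E_{ij}=E_{i,i+1}\,\bar\chi_{i+1}\cdots\bar\chi_{j-1}\,E_{j-1,j},\]
and for $i<j$
\[\bar U_i=\bar E_{ij}\,\bar\chi_j\,\bar U_j,\qquad\bar\ph_i=\bar E_{ij}\,\bar\chi_j\,\bar\ph_j,\qquad\bar V_j=\bar V_i\,\bar\chi_i\,\bar E_{ij}.\]
We also have $\bar U_m=U_m,\ \bar\ph_m=\ph_n,\ \bar V_1=V_1$, and for every $i$
\[\bar V_i\,\bar\chi_i\,\bar U_i=\Gamma,\qquad\bar V_i\,\bar\chi_i\,\bar\ph_i=-V\chi\,\bar\ph.\]
Therefore $q_i$, and $-r_{ij}$ for $i<j$, both have the form
\[g(\x_i)-\bar U_i(\x_i)\,\Gamma\inv\,\bar V_i\,\bar\chi_i\,g,\]
with $g=\bar\ph_i$ and $g=\bar E_{ij}(\cdot,\x_j)$ respectively. This is a bordered determinant divided by $\det\Gamma$. By Andr\'eief's identity the bordered determinant equals
\begin{equation}\int_{z_1<\cdots<z_n<\x_i}\det\bar V_i(z_1,\ldots,z_n)\;\det\,(\bar U_i,g)(z_1,\ldots,z_n,\x_i)\,dz,\label{border}\end{equation}
where each determinant is formed from the values of the listed functions at the listed points.

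Call a list of functions {\it positive} if such determinants are nonnegative whenever the points increase. The list $\ph_0,\ldots,\ph_l$ is positive by Vandermonde's formula. The Mehler kernels $E_{ij}$ are totally positive, hence so are the $\bar E_{ij}$, and by Andr\'eief's identity they take positive lists to positive lists. So $\bar V_i$, $\bar U_j$ and $(\bar U_i,\bar\ph_i)$ are positive. The list $(\bar U_i,\bar E_{ij}(\cdot,\x_j))$ is positive too, since its determinant at points $x_1<\cdots<x_{n+1}$ is
\[\int_{z_1<\cdots<z_n<\x_j}\det\bar E_{ij}(x_1,\ldots,x_{n+1};\,z_1,\ldots,z_n,\x_j)\,\det\bar U_j(z_1,\ldots,z_n)\,dz.\]
Thus (\ref{border}) is nonnegative in both cases.

Now put $t_i=n^{-1/3}\t_i$ and substitute $x\to\sqrt{2n}+2^{-1/2}n^{-1/6}x$. Then $2^{-1/2}n^{-1/6}L^{(n)}\to L$ and $2^{-1/4}n^{1/12}\ph_n\to\Ai$ \cite{FNH,TW2}. For arguments bounded below there are bounds $O(e^{-c(x+y)})$ and $O(e^{-x})$, uniformly in $n$.\footnote{The bound for the kernel follows from Schwarz's inequality. One uses the usual bound for the diagonal of the Hermite kernel when $i\ge j$, and Mehler's formula when $i<j$.} So the Fredholm determinants and minors converge. Since $F>0$, the two inequalities hold for the Airy kernel. By time reversal $\tq_i\ge0$ as well. For $i>j$, integration of (\ref{e1}) gives
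\[r_{ij}(\x)=\int_0^\iy e^{-\t_{ij}t}\,(q_i\,\tq_j)(\x+t\one)\,dt\ge0.\]

It remains to make the inequalities strict. By (\ref{e2}) and what has been shown, $\cD^2q_i\le(\x_i+2\,\tq q)\,q_i$. If $q_i$ vanished at a point then so would $\cD q_i$, and by Gronwall's inequality $q_i$ would vanish on the whole line $\x+t\one$. But it is positive for large $t$. The same applies to $\tq_i$. Finally, at a zero of $r_{ij}$ we would have $\cD r_{ij}=-q_i\,\tq_j\ne0$, so $r_{ij}$ would change sign.

\sect{4}{IV. The variational problem}

Write $u=\sum w_i$ and $\mu_{ij}=\mu_i-\mu_j$. The choice $\mu=\t$ shows that $\Psi(w)\ge\sum w_i^2$. So $\Lambda$ is finite, and it vanishes when $\x\ge0$.

Suppose all $w_i>0$. Then $\cE$ has positive definite Hessian in $\mu$, and it tends to $+\iy$ at infinity and at the boundary of the chamber. So it has a unique critical point $\mu(w)$, which is its minimum and depends smoothly on $w$. In terms of the functions
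\[G_i(p)=(p-\t_i)^2+2\sum_{j\ne i}\frac{w_j\,\t_{ij}}{p-\mu_j}\]
this point is determined by $G_i'(\mu_i)=0$, and at it
\begin{equation}\pl\Psi/\pl w_i=2u-G_i(\mu_i).\label{grad}\end{equation}
If some $w_i$ vanish, then $\Psi(w)$ is the same function formed with the remaining indices.

\head{Lemma 3} $\Psi$ is continuous and strictly convex on $[0,\iy)^m$.

\head{Proof} The function $\inf_\mu\cE$ is upper semicontinuous, nondecreasing in each $w_i$, and smooth on each open face of the orthant. Hence it is continuous. The interior of any segment lies in one open face, and each face is a smaller instance of the problem. So it suffices to show that the Hessian of $\Psi$ is positive definite when all $w_i>0$.

Near $w=0$ the equations $G_i'(\mu_i)=0$ have a smooth solution $\mu=\t+O(w)$. So (\ref{grad}) shows that the Hessian tends to $2I$ as $w\to0$. By connectedness we need only show that it is never singular. Introduce the rational functions
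\[z(p)=p-\sum_j\frac{w_j}{p-\mu_j},\qquad X(p)=p^2-2u-2\sum_j\frac{w_j\,\t_j}{p-\mu_j},\]
so that $y_i:=G_i-2u=X-2\t_i\,z+\t_i^2$.

The derivative $z'$ has $2m$ zeros, none of them real. We claim that $X'$ vanishes at none of them. If $p=x+iy$ with $y\ne0$, and $t$ is real, then
\[{\rm Im}\,\big(\tfrac12X'(p)-t\,z'(p)\big)=y\,\Big(1+2\sum_j\frac{w_j\,(\t_j-t)(\mu_j-x)}{|p-\mu_j|^4}\Big).\]
Since the $\t_j$ and the $\mu_j$ both increase, we can choose $t$ so that every term of the sum is nonnegative. This proves the claim.

Let $\dot w$ be a null vector of the Hessian. A dot will denote the derivative in this direction at fixed $p$, with $\mu=\mu(w)$. From (\ref{grad}) and $y_i'(\mu_i)=0$ we get
\[\dot y_i(\mu_i)=0,\qquad\dot y_i'(\mu_i)=-y_i''(\mu_i)\,\dot\mu_i.\]
Consider $\dot X\,z'-\dot z\,X'$, which for each $i$ equals $\dot y_i\,z'-\dot z\,y_i'$. Near $\mu_i$ both products in the last expression are
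\[-\frac{w_i\,y_i''(\mu_i)\,\dot\mu_i}{p-\mu_i}+O(1),\]
so there is no pole. At infinity $\dot X\,z'$ and $\dot z\,X'$ both tend to $-2\dot u$. Hence $\dot X\,z'=\dot z\,X'$. By the claim, $\dot z$ vanishes at all $2m$ zeros of $z'$, counted with multiplicity. But
\[\dot z=-\sum_j\Big(\frac{\dot w_j}{p-\mu_j}+\frac{w_j\,\dot\mu_j}{(p-\mu_j)^2}\Big)\]
has at most $2m-1$ zeros unless it vanishes identically. So $\dot w=0$, and the lemma is proved.
\medskip

It follows that the maximum in (\ref{rate}) is attained at a unique point $w^*(\x)$, continuous in $\x$, and that the convex function $\Lambda$ has gradient $-w^*$. Therefore
\begin{equation}\cI(\t,\x)=\int_0^\iy t\,u^*(\x+t\one)\,dt,\qquad u^*=\sum_iw_i^*.\label{rate2}\end{equation}
The next lemma tells us how to recognize $w^*$.

\head{Lemma 4} Let $w\ge0$ and $S=\{i:w_i>0\}$. Suppose there are numbers $\mu_i\ (i\in S)$, increasing with $i$, such that

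(i) for $i\in S$ we have $G_i'(\mu_i)=0$ and $G_i(\mu_i)=\x_i+2u$;

(ii) for $i\notin S$ we have $G_i(p)\le\x_i+2u$ for some $p$ satisfying $(p-\mu_j)\,\t_{ij}>0$ for all $j\in S$.

\noindent Then $w=w^*(\x)$.

\head{Proof} For $i\notin S$ the inequalities on $p$ in (ii) define an interval on which $G_i$ is strictly convex. Let $\mu_i$ be its minimum point there. Since $G_i'(p)$ is strictly decreasing as a function of $\t_i$, the full sequence $\mu_1,\ldots,\mu_m$ is strictly increasing. For any $v\ge0$,
\[\x\cdot v+\Psi(v)\ge\x\cdot v+\Big(\sum_iv_i\Big)^2-\cE(v,\mu),\]
with equality at $v=w$ by (i). At $v=w$ the right side has partial derivatives $\x_i+2u-G_i(\mu_i)$. These are zero for $i\in S$ and nonnegative otherwise. So the convex function on the left has nonnegative derivative at $w$ in every admissible direction, and $w$ is its minimum point.

\sect{5}{V. Asymptotics of the determinant}

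Fix $\t$, let $s\ge1$, and put $\ep=s^{-3/2}$. We evaluate $F,\ q,\ \tq,\ r$ at $(\sqrt s\,\t,\,s\,\x)$ and define the following functions of $\x$:
\[f=-s^{-3}\log F,\qquad w_i=s\inv q_i\,\tq_i,\qquad\rho_{ij}=\frac{\sqrt s\;r_{ij}}{q_i\,\tq_j}\quad(i\ne j),\]
\[a_i=\ep\log q_i,\qquad b_i=\ep\log\tq_i.\]
Derivatives now refer to the new $\x$, and a prime denotes $\cD$. Put $\al_i=a_i'$, $\beta_i=b_i'$ and $u=\sum w_i$. By Lemma~2 we have $w_i>0$ and $\t_{ij}\,\rho_{ij}>0$. Equations (\ref{e1}), (\ref{e2}) and Lemma~1 become
\begin{align}
\ep\,\al_i'+\al_i^2+2\sum_{j\ne i}\t_{ij}\,\rho_{ij}\,w_j&=\x_i+2u,\label{s1}\\
\ep\,\beta_i'+\beta_i^2+2\sum_{j\ne i}\t_{ji}\,\rho_{ji}\,w_j&=\x_i+2u,\label{s2}\\
\ep\,w_i'&=(\al_i+\beta_i)\,w_i,\label{s3}\\
\ep\,\rho_{ij}'&=-1+(\t_{ij}-\al_i-\beta_j)\,\rho_{ij},\label{s4}\\
\al_i-\beta_i&=2\sum_{j\ne i}\t_{ij}\,\rho_{ij}\,\rho_{ji}\,w_j.\label{s5}
\end{align}
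From (\ref{e4}),
\begin{equation}f''=u,\qquad\pl_i\pl_jf=\rho_{ij}\,\rho_{ji}\,w_i\,w_j<0\quad(i\ne j).\label{s6}\end{equation}

If the derivatives in (\ref{s1})--(\ref{s5}) are dropped, what remains is condition (i) of Lemma~4. To justify dropping them we must rule out oscillations on the scale $\ep$. Below, $C$ denotes constants that may depend on $\t$ and on the bounded set under consideration, but not on $s$.

\head{Lemma 5} On segments of direction $\one$ lying in a bounded set, the integrals of $u,\ \al_i^2$ and $\beta_i^2$ are at most $C$. The functions $J_i=w_i\,(\al_i-\beta_i)$ are bounded in $L^1_{\rm loc}(\R^m)$.

\head{Proof} By (\ref{fkg}) and (\ref{one}), $f$ is locally bounded uniformly in $s$. It is convex in the direction $\one$, so $f'$ is locally bounded as well. This bounds $\int u$. By (\ref{s1}) we have $\ep\al_i'+\al_i^2\le\x_i+2u$. Multiplying by the square of a cutoff function $\psi$ on the line and integrating gives
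\[\int\psi^2\al_i^2\le C+2\ep\int|\psi\,\psi'\al_i|,\]
which bounds $\int\psi^2\al_i^2$. The argument for $\beta_i$ is the same. Finally $J_i=2\sum_j\t_{ij}\,\pl_i\pl_jf$ by (\ref{s5}) and (\ref{s6}). The mixed derivatives have a fixed sign, so integration against a cutoff function bounds them in $L^1_{\rm loc}$.
\medskip

Next we use (\ref{e3}), which says that $\pl_ja_i=-\rho_{ij}w_j$ and $\pl_jb_i=-\rho_{ji}w_j$. With $\cT_i=\sum_j\t_{ji}\,\pl_j$, equations (\ref{s1}) and (\ref{s2}) read
\begin{equation}2\,\cT_ia_i+\ep\,a_i''+(a_i')^2=\x_i+2u,\qquad-2\,\cT_ib_i+\ep\,b_i''+(b_i')^2=\x_i+2u.\label{hj}\end{equation}
In other words, $q_i$ and $\tq_i$ solve heat equations running in opposite directions, coupled only through $u$.\footnote{Coupled heat equations of this kind occur for the KPZ fixed point in \cite{BPS} and in the weak noise theory of the KPZ equation in \cite{KLD}.} Subtracting them and using (\ref{s3}) gives
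\begin{equation}2\,\cT_iw_i+J_i'=0,\qquad J_i=2w_i\,\al_i-\ep\,w_i'.\label{cont}\end{equation}

\head{Lemma 6} Let a bar denote evaluation at $\x+h\one$, where $|h|\le1$. On any bounded subset of $\R^m$,
\[\int\Big((u-\bar u)^2+\sum_iw_i\,\big[(\al_i-\bar\al_i)^2+(\beta_i-\bar\beta_i)^2\big]\Big)\,d\x\le C\,(|h|^{1/2}+\ep^2).\]

\head{Proof} Put $d_i=a_i-\bar a_i$ and $v_i=w_i-\bar w_i$. From (\ref{hj}) and (\ref{cont}),
\[2\,\cT_id_i+\ep\,d_i''+(\al_i+\bar\al_i)\,d_i'=2(u-\bar u)-h,\qquad2\,\cT_iv_i+(J_i-\bar J_i)'=0.\]
Multiply the first equation by $v_i$ and the second by $d_i$, and add. Since
\[J_i-\bar J_i+\ep\,v_i'-(\al_i+\bar\al_i)\,v_i=(w_i+\bar w_i)\,d_i',\]
the result is
\[(w_i+\bar w_i)\,(d_i')^2+2\,v_i\,(u-\bar u)=h\,v_i+2\,\cT_i(d_iv_i)+\big(d_i\,(J_i-\bar J_i)+\ep\,d_i'\,v_i\big)'.\]
Sum over $i$, noting that $\sum v_i=u-\bar u$, and integrate against $\psi^2$, where $\psi$ is a cutoff function on $\R^m$. By Lemma~5 and Schwarz's inequality, $|d_i|\le C|h|^{1/2}$ on the support of $\psi$. Also $v_i$ and $J_i-\bar J_i$ are bounded in $L^1$ there. So after integration by parts all terms on the right contribute at most $C|h|^{1/2}$, except the last. That one is bounded by
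\[2\ep\int|\psi\,\psi'\,d_i'|\,(w_i+\bar w_i)\le\tfrac12\int\psi^2\,(w_i+\bar w_i)\,(d_i')^2+C\ep^2.\]
This gives the estimate for $u$ and $\al_i$. For $\beta_i$, replace $a_i,\ \cT_i,\ J_i$ by $b_i,\ -\cT_i,\ -J_i$.
\medskip

Now we look on the scale $\ep$. Given $\x$, regard the unknowns as functions of $t$ by evaluating them at $\x+\ep t\one$, and set
\[M_\ell(\x)=\int_{-\ell}^\ell u(t)\,dt,\]
\begin{multline*}N_\ell(\x)=\int_{-\ell}^\ell\int_{-\ell}^\ell\Big((u(t)-u(t_1))^2\\
+\sum_iw_i(t)\,\big[(\al_i(t)-\al_i(t_1))^2+(\beta_i(t)-\beta_i(t_1))^2\big]\Big)\,dt\,dt_1.\end{multline*}

\head{Lemma 7} Suppose $s_n\to\iy$ and $\x^n\to\x$. Suppose that for each $\ell$, with $s=s_n$, the sequence $M_\ell(\x^n)$ is bounded and $N_\ell(\x^n)\to0$. Then $w(\x^n)\to w^*(\x)$.

\head{Proof} As functions of $t$ the unknowns satisfy (\ref{s1})--(\ref{s5}) with $\ep\,\cD$ replaced by $d/dt$, and with $\x_i$ replaced by a function tending to $\x_i$ locally uniformly. We pass to subsequences freely and show that every limit of $w(\x^n)$ satisfies the hypotheses of Lemma~4.

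We begin with compactness. As in Lemma~5, $\al_i$ is bounded in $L^2_{\rm loc}$. By (\ref{s1}) it is a nonincreasing function plus a function whose derivative is bounded in $L^1_{\rm loc}$. So it is locally bounded and of locally bounded variation, uniformly in $n$. The same holds for $\beta_i$. We may assume that both converge pointwise. By (\ref{s3}) and the bound on $M_\ell$, we may assume that $w_i$ converges locally uniformly. The limit is either positive everywhere or identically zero. Let $S$ be the set of $i$ for which it is positive.

Integration of (\ref{s1}) and (\ref{s2}) shows that $\rho_{ij}w_j$ and $\rho_{ij}w_i$ are bounded in $L^1_{\rm loc}$ for all $i\ne j$. So if at least one of $i,j$ is in $S$, then $\rho_{ij}$ is bounded in $L^1_{\rm loc}$. By (\ref{s4}) we may then assume that it converges locally uniformly. From now on the symbols denote the limits.

Since $N_\ell\to0$, the function $u$ is constant, and so are $\al_i$ and $\beta_i$ (almost everywhere) for $i\in S$. By (\ref{s3}),
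\[u=\sum_{i\in S}w_i(0)\,e^{(\al_i+\beta_i)t}.\]
This can be constant only if every $\al_i+\beta_i=0$. So the $w_i$ are constant. Put $\mu_i=\t_i-\al_i$ for $i\in S$.

Let $i\in S$. The terms with $j\notin S$ disappear from (\ref{s1}) and (\ref{s5}). The limit of (\ref{s1}) is
\[\al_i^2+2\sum_{j\in S,\,j\ne i}\t_{ij}\,\rho_{ij}\,w_j=\x_i+2u.\]
All its terms are nonnegative, so these $\rho_{ij}$ are bounded on $\R$. By (\ref{s4}) they satisfy $d\rho_{ij}/dt=-1+\mu_{ij}\,\rho_{ij}$. Hence $\mu_{ij}\ne0$ and $\rho_{ij}=1/\mu_{ij}$, and the sign of $\rho_{ij}$ shows that the $\mu_i$ increase with $i$. Now (\ref{s1}) says that $G_i(\mu_i)=\x_i+2u$, and (\ref{s5}) says that $G_i'(\mu_i)=0$. This is condition (i).

Let $i\notin S$. We discard the nonnegative terms with $j\notin S$ in (\ref{s1}) and obtain, in the sense of distributions,
\begin{equation}\frac{d\al_i}{dt}+\al_i^2+2\sum_{j\in S}\t_{ij}\,\rho_{ij}\,w_j\le\x_i+2u.\label{inactive}\end{equation}
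The right side is constant. So $\al_i$ is bounded on $\R$, since otherwise comparison with the Riccati equation would make it blow up in finite forward or backward time. It follows that for $j\in S$ the integrals of $|\rho_{ij}|$ over unit intervals are bounded. Also
\begin{equation}\frac{d\rho_{ij}}{dt}=-1+(\t_i-\al_i-\mu_j)\,\rho_{ij},\label{rho}\end{equation}
so $\rho_{ij}$ is bounded. It is bounded away from zero too. For where $|\rho_{ij}|$ is small enough its derivative is less than $-1/2$, and it would have to change sign.

Let $\langle\,\cdot\,\rangle$ denote the limit of averages over $[0,\ell]$, along a sequence $\ell\to\iy$ for which the limits below exist, and put $p=\t_i-\langle\al_i\rangle$. Dividing (\ref{rho}) by $\rho_{ij}$ and averaging gives $\langle1/\rho_{ij}\rangle=p-\mu_j$. Hence $(p-\mu_j)\,\t_{ij}>0$. By Jensen's inequality,
\[\langle\t_{ij}\,\rho_{ij}\rangle\ge\frac{\t_{ij}}{p-\mu_j},\qquad\langle\al_i^2\rangle\ge(p-\t_i)^2.\]
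So averaging (\ref{inactive}) gives $G_i(p)\le\x_i+2u$. This is condition (ii), and the lemma is proved.

\head{Proof of Theorem 1} We claim that $w\to w^*$ in measure on every cube. If not, there are $\delta>0$ and $s_n\to\iy$ such that $|w-w^*|>\delta$ on a subset of the cube of measure at least $\delta$. By Lemmas 5 and 6, when $2\ep\ell\le1$ the integrals over the cube satisfy
\[\int M_\ell\le C\ell,\qquad\int N_\ell\le C_\ell\,\ep^{1/2}.\]
Let the integers $\ell_n$ tend to infinity so slowly that $2\ep\ell_n\le1$ and $\int N_{\ell_n}\le\ell_n^{-2}$. The set where $N_{\ell_n}>1/\ell_n$ has measure at most $1/\ell_n$. The set where $M_\ell>K\ell^3$ for some integer $\ell\le\ell_n$ has measure at most $2C/K$. So for large $K$ and $n$ we can choose a point $\x^n$ outside both sets at which $|w-w^*|>\delta$. Since $w^*$ is continuous, a convergent subsequence contradicts Lemma~7.

By Lemma~5 the average of $\bar u$ over $0\le h\le1$ is locally bounded. Lemma~6 then shows that $u$ is bounded in $L^2_{\rm loc}$. Hence $u\to u^*$ in $L^1_{\rm loc}$.

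For $\x$ in a bounded set choose $N$ so that all $\x_i+N\ge1$. By (\ref{s6}),
\[f(\x)=f(\x+N\one)-Nf'(\x+N\one)+\int_0^Nt\,u(\x+t\one)\,dt.\]
By (\ref{fkg}), $f\to0$ uniformly on $\x\ge0$. So the first term on the right tends to zero, and by convexity so does the second. Comparing with (\ref{rate2}), we see that $f\to\cI$ in $L^1_{\rm loc}$. Since $f$ is monotone in each variable and $\cI$ is continuous, the convergence is locally uniform.

\sect{6}{VI. Two times}

Take $\t_2=-\t_1=c>0$ and $\x_1=\x_2=-\sigma<0$. We look for a solution of condition (i) of Lemma~4 with $w_1=w_2=w$ and $\mu_2=-\mu_1=ck$. The two equations are
\[w=2c^2k^2\,(k-1),\qquad\sigma=c^2\,(k-1)(8k^2-5k+1).\]
The second has exactly one solution $k>1$, so we have found $w^*$. Substitution gives
\[\Lambda=4w^2-2w^2/k=8c^4k^3\,(k-1)^2\,(2k-1).\]
Since $d\sigma=2c^2\,(4k-3)(3k-1)\,dk$, integration from $k=1$ yields
\[\cI=\tfrac43\,c^6k^4\,(k-1)^3\,(32k^2-33k+9).\]
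With $\sigma=1$ and $c=t/2$ this is (\ref{two}).

\head{Remark 1} The rate in (\ref{two}) behaves like
\[\frac1{12}+\frac9{128}\,(2t^2)^{1/3}\quad(t\to0),\qquad\frac16-\frac1{16\,t^2}\quad(t\to\iy).\]
The second expression is what one gets by formally substituting (\ref{one}) into the expansion $F=F_2(\x_1)F_2(\x_2)+F_2'(\x_1)F_2'(\x_2)/\t_{21}^2+\cdots$, which was established for fixed levels in \cite{AvM,W}.

\sect{7}{VII. General barriers}

The upper bound in Theorem~2 follows at once from Theorem~1. For the lower bound we show that holding the process down at one time holds it down at nearby times, at no further cost on the scale $s^3$.

Let $\cA=\cA_1>\cA_2>\cdots$ be the Airy line ensemble, which is stationary and invariant under time reversal. Put $\cL_k(t)=\cA_k(t)-t^2$. We use the following facts.

\smallskip\noindent(a) Given everything else, the curves $\cL_1,\ldots,\cL_k$ on an interval are Brownian bridges of variance parameter 2, conditioned to avoid each other and $\cL_{k+1}$. Such a system increases stochastically when its end-points or its lower boundary are raised \cite{CH}.

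\smallskip\noindent(b) Let $\Omega$ be defined by finitely many conditions $\cA(t_j)\le x_j$, possibly none. Conditionally on $\Omega$, closed decreasing events of the ensemble are positively correlated.\footnote{The ensemble is a weak limit of nonintersecting Brownian bridges \cite{CH}. These are limits of Gaussian random walk bridges conditioned to stay ordered. The Gaussian density is log-supermodular, and the ordering together with $\Omega$ defines a sublattice. So the FKG inequality \cite{FKG} applies, and it survives weak limits. The case of no conditions gives (\ref{fkg}), and hence $\Pr(\Omega)>0$ in general.}

\smallskip\noindent(c) As $k\to\iy$, $k^{-2/3}\cA_k(t)\to-(3\pi/2)^{2/3}$ in probability, uniformly for $|t|\le k$ \cite{DV}.

\smallskip\noindent(d) The maximum of $k$ nonintersecting standard Brownian excursions on $[0,1]$, divided by $\sqrt{2k}$, tends to 1 in probability \cite{Li}.

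\smallskip\noindent(e) We have $\Pr(\max_{[0,1]}\cA>x)\le Ce^{-x}$. This holds because $\max_t\cL_1(t)$ has a rescaled GOE edge distribution \cite{J}.

\head{Lemma 8} Given $M,\delta>0$ there is $\eta>0$ such that, for each real $\x\ge-M$ and all large $s$,
\[\Pr\left(\cA(t)\le s\,(\x+\delta)\ \text{ for }0\le t\le\eta\sqrt s\ \Big|\ \cA(0)\le s\,\x\right)\ge\tfrac14.\]

\head{Proof} Choose $K$ with $(3\pi K/2)^{2/3}>M$, and put $k=\lceil Ks^{3/2}\rceil$. Choose $\lambda>0$ with $3\sqrt{K\lambda}<\delta/2$. Consider the event that $\cL_{k+1}\le-Ms$ on $[0,\lambda\sqrt s]$ and $\cL_1(\lambda\sqrt s)\le0$. By (c) its probability tends to 1. By (b) the same is true conditionally on $\cA(0)\le s\,\x$.

On the intersection of these two events, the line from $(0,\,s\,\x)$ to $(\lambda\sqrt s,\,s\max(\x,0))$ lies above $\cL_{k+1}$ and above the end-points of the first $k$ curves. By (a), given the exterior data, $\cL_1$ is dominated on this interval by the line plus the top curve of $k$ nonintersecting excursions. By (d) and Brownian scaling, that curve stays below $3s\sqrt{K\lambda}$ with probability tending to 1. When it does, for $0\le t\le\eta\sqrt s$ with $\eta\le\lambda$ we have
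\[\cA(t)\le s\,\big(\x+M\eta/\lambda+\eta^2+\delta/2\big).\]
It remains to choose $\eta\le\lambda$ so that $M\eta/\lambda+\eta^2<\delta/2$.

\head{Proof of Theorem 2} Fix $0<\delta<1$. The hypotheses imply that $g$ is bounded below, say by $1-M$, and that $g(t)\ge c|t|$ for $|t|\ge T$, for some $c,T>0$. Let $\eta$ be as in Lemma~8. Cover $[-T,T]$ by finitely many closed intervals of length at most $\eta$. In each interval on which $g$ is not identically $+\iy$ choose a point where $g$ attains its minimum. Call these points $\t_1<\cdots<\t_m$, and set
\[\Omega_j=\{\cA(\t_j\sqrt s)\le s\,(g(\t_j)-\delta)\},\qquad\Omega=\bigcap_j\Omega_j.\]
Let $B_j^\pm$ be the event that $\cA(t\sqrt s)\le s\,g(\t_j)$ for $0\le\pm(t-\t_j)\le\eta$. Let $B$ be the event that $\cA(t\sqrt s)\le s\,g(t)$ for $|t|\ge T$. Together these imply the event in the theorem.

By (b), applied conditionally on $\Omega_j$, and Lemma~8,
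\[\Pr(B_j^\pm\,|\,\Omega)\ge\Pr(B_j^\pm\,|\,\Omega_j)\ge\tfrac14\]
for large $s$. By (b), (e) and stationarity, $\Pr(B\,|\,\Omega)\ge\Pr(B)\to1$. Using (b) once more, we find that the probability in the theorem is at least $\frac12\,4^{-2m}\Pr(\Omega)$ for large $s$. So by Theorem~1 the lower limit of $s^{-3}$ times its logarithm is at least
\[-\cI\big(\t,(g(\t_j)-\delta)_j\big)\ge-\cI[g-\delta].\]
The left side is finite, so comparison with the upper bound shows that $\cI[g]<\iy$. The same applies to $g$ minus any constant. Thus $\delta\mapsto\cI[g-\delta]$ is finite on $\R$. It is convex because $\Lambda$ is, and therefore it is continuous. Letting $\delta\to0$ completes the proof.

\end{document}
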